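\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\im}{im}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ud}{\underline{d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title[Big monodromy for varieties of $r$-planes]
{A big monodromy theorem for varieties of $r$-planes in complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Behind the Noether-Lefschetz theorem for complete intersections stands a more precise fact: their monodromy is as large as the intersection form allows. If $L$ is a rational vector space with a nondegenerate symmetric or alternating form, we write $\Aut(L)$ for its orthogonal or symplectic group.

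\medskip
\noindent{\bf Theorem 1} {\em Let $X$ be a smooth complex complete intersection of positive dimension which is not a quadric, a cubic surface, or an even-dimensional intersection of two quadrics. Then the monodromy group of its primitive cohomology $L$ is a Zariski dense arithmetic subgroup of $\Aut(L)$.}
\medskip

The density is due to Deligne \cite[4.4]{D3}. The arithmeticity is due to Beauville \cite{Be} and rests on work of Ebeling and Janssen \cite{E1,E2,Ja}. We will prove an analogue for varieties of linear subspaces.

Let $V$ be a complex vector space of dimension $n+1$, and let $\ud=(d_1,\ldots,d_s)$ with $d_1\geq\cdots\geq d_s\geq 2$. For a complete intersection $X\subset\PP(V)$ of multidegree $\ud$, let $F_r(X)\subset G(r+1,V)$ be the scheme of $r$-planes in $X$. Put
$$e_k=\sum_{i=1}^s\binom{d_i+k-1}{d_i},\qquad \delta_k=k(n+1-k)-e_k .$$
The expected dimension of $F_r(X)$ is $\delta_{r+1}$, which is the number $\delta(n,\ud,r)$ of \cite{DM,J}. When $\ud\neq(2)$ and $\delta_{r+1}>0$, a general $F_r(X)$ is smooth and connected of this dimension \cite[Th\'eor\`eme 2.1]{DM}. The known Noether-Lefschetz theorem is the following.

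\medskip
\noindent{\bf Theorem 2} {\em Assume that $r\geq1$, $\ud\neq(2),(2,2)$ and $\delta_{r+1}\geq2$. If $X$ is very general, then $F_r(X)$ has Picard number $1$.}
\medskip

This is the main theorem of Jiang \cite{J}, who also determined the exceptions for one or two quadrics. When $\min\{\delta_{r+1},n-2r-s\}\geq3$, it goes back to Bonavero-Voisin \cite{BV} and Debarre-Manivel \cite{DM}.

Let $\Gamma$ be the monodromy group of $\bigoplus_{j\leq r}H^*(F_j(X),\QQ)$ as $X$ varies. For $1\leq k\leq r+1$, let
$$L_k\subset H^{\delta_k}(F_{k-1}(X),\QQ)$$
be the sum of the nontrivial irreducible subrepresentations which do not occur in the cohomology of any $F_j(X)$ with $j<k-1$. Thus $L_1$ is the primitive cohomology of $X$. Set $J=\{1,\ldots,r+1\}$ if $\ud\neq(3)$, and $J=\{1,\ldots,r+1\}\setminus\{2\}$ if $\ud=(3)$. Our main result is:

\medskip
\noindent{\bf Theorem 3} {\em Assume that $r\geq1$, $\ud\neq(2),(2,2)$ and $\delta_{r+1}>0$.
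\begin{itemize}
\item[1)] Each $L_k$ is nonzero and absolutely irreducible. The cohomology of $F_r(X)$ is a direct sum of Tate twists of $\QQ,L_1,\ldots,L_{r+1}$, and $L_j$ occurs in it if and only if $j(n-2r+j-1)-e_j\leq\delta_{r+1}$. If $\ud=(3)$, then $L_2$ is the traceless part of $\Sym^2L_1$ for $n$ odd, and of $\wedge^2L_1$ for $n$ even.
\item[2)] The group $\Gamma$ is Zariski dense in $\prod_{k\in J}\Aut(L_k)$, where each $L_k$ carries the intersection form.
\item[3)] If $\delta_{r+1}\geq3r+2$, or if $\delta_{r+1}$ is odd and at least $r$, then $\Gamma$ is an arithmetic subgroup of this product.
\end{itemize}}
\medskip

The hypothesis on $\ud$ is necessary. For a quadric, $\Gamma$ is finite. For two quadrics, Chen, Vilonen and Xue \cite{CVX1,CVX2} showed that either $\Gamma$ is finite or all the cohomology is built from that of one hyperelliptic curve. So 2) covers the whole range in which it can hold. Statement 3) is not complete: for each $(\ud,r)$ it leaves out at most three values of $n$, for which we do not know whether $\Gamma$ is arithmetic. The monodromy of finite Fano schemes, which we do not treat, is studied in \cite{H,HK,Y}.

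\begin{exam}\upshape
The lines on a general quartic threefold form a curve $C$ of genus $801$. We get $H^1(C,\QQ)=L_1(1)\oplus L_2$ (see Proposition \ref{dec}), and $\Gamma$ is arithmetic in $\Sp_{60}\times\Sp_{1542}$. For very general $X$, the Jacobian of $C$ is therefore isogenous to the product of the intermediate Jacobian of $X$ and a simple abelian variety of dimension $771$.
\end{exam}

\begin{exam}\upshape
The planes on a general cubic fivefold form a surface. Up to twists, its $H^1$ is $L_1$ and its $H^2$ is $\QQ\oplus L_2\oplus L_3$, with $L_2\subset\wedge^2L_1$. Theorem 2 says that $L_2\oplus L_3$ has no Hodge class when $X$ is very general. Theorem 3 says that $\Gamma$ is dense in $\Sp_{42}\times\mathrm{O}(L_3)$.
\end{exam}

As an application, we extend Theorem 2 to all degrees and to all products of varieties of linear subspaces of $X$.

\medskip
\noindent{\bf Theorem 4} {\em Under the assumptions of Theorem 3, let $X$ be very general.
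\begin{itemize}
\item[1)] The Hodge group of $\bigoplus_{j\leq r}H^*(F_j(X),\QQ)$ is $\prod_{k\in J}\Aut(L_k)^0$. In particular, every Hodge class on $F_r(X)$ is restricted from the Grassmannian, and the Hodge structures $L_k$, $k\in J$, are simple with endomorphism algebra $\QQ$.
\item[2)] Let $F=F_{j_1}(X)\times\cdots\times F_{j_t}(X)$, with all $j_a\leq r$. The Hodge classes on $F$ are spanned by the images, under algebraic correspondences, of exterior products of generators of the lines $\det L_k$, where $k\in J$ and $\delta_k$ is even. The Hodge conjecture holds for $F$ if $2t<\dim L_k$ for all such $k$. If there is no such $k$, it holds for every $F$.
\end{itemize}}
\medskip

For instance, the Hodge conjecture holds for all powers of the variety of lines on a very general hypersurface of even degree $d$ in $\PP^n$, when $n$ is even and $4\leq d\leq 2n-4$. We do not prove that the classes $\det L_k$ are algebraic.

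The bundle defining $F_r(X)$ is not ample, the discriminant may have several components, and $\Gamma$ need not be generated by Picard-Lefschetz transformations. We isolate the $L_k$ with the Fourier transform, as was done for two quadrics in \cite{CVX1,CVX2}. The main work is to show that one component of the discriminant parametrizes Fano schemes with a single node, and that the resulting vanishing cycles do not fall into mutually orthogonal blocks. Our dimension counts start from the stratification in \cite[\S2]{DM}. The passage from vanishing cycles to large groups follows Deligne and Beauville.

\section{Preliminaries}

We keep the assumptions of Theorem 3. Cohomology has rational coefficients. Fix $k\leq r+1$ and write
$$m=n+1-k,\qquad e=e_k,\qquad\delta=\delta_k=km-e,$$
$$\kappa_j=j(m-k+j)-e_j\quad(0\leq j\leq k).$$
Note that $\kappa_k=\delta$. The numbers $\kappa_j$ already appear in \cite[\S2]{DM}.

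\subsection{The discriminant}
Let $W=\bigoplus_i\Sym^{d_i}V^*$ and $G=G(k,V)$. Let $\Sigma$ be the tautological subbundle on $G$ and let $E=\bigoplus_i\Sym^{d_i}\Sigma^*$. An element $f\in W$ is a section of $E$, and we write $Z_k(f)=F_{k-1}(X_f)$ for its zero locus.

The \emph{support} of $\psi\in W^*$ is the smallest subspace $\Lambda_\psi\subset V$ such that $\psi\in\bigoplus_i\Sym^{d_i}\Lambda_\psi$. The \emph{rank} of $\psi$ is $\dim\Lambda_\psi$. The elements of rank $j$ form a smooth irreducible variety $S_j$, with
$$T_\psi S_j=\bigoplus_i\Sym^{d_i}\Lambda_\psi+\mathfrak{gl}(V)\psi .$$
Let $W_\psi\subset W$ be the annihilator of this space, and let $D_j$ be the closure of $\bigcup_{\psi\in S_j}W_\psi$. This is the cone over the dual variety of $\PP\overline{S}_j$. By biduality, the $D_j$ are distinct irreducible proper subvarieties of $W$.

The natural map $\rho$ from the total space of $E^*$ to $W^*$ is proper, with image $\bigcup_{j\leq k}S_j$. Over $S_j$ it is a Zariski locally trivial bundle with fibre $G(k-j,n+1-j)$. In particular it is an isomorphism over $S_k$.

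Let $P$ be the bundle of lines in $E^*$. It has dimension $M=\delta+2e-1$. Each $f$ defines a section $w_f$ of $\mathcal O_P(1)$, with zero locus $Y_f$. A point $(\Lambda,[\psi])$ is singular on $Y_f$ if and only if
\begin{equation}\label{sing}
f|_\Lambda=0\quad\text{and}\quad f\in W_\psi .
\end{equation}
For a given $\Lambda$, such a $\psi$ exists exactly when the section $f$ of $E$ vanishes non-transversally at $\Lambda$. Hence $Y_f$ and $Z_k(f)$ are smooth of the expected dimension for $f\notin D_1\cup\cdots\cup D_k$. We may compute $\Gamma$ on $U=W\setminus(D_1\cup\cdots\cup D_{r+1})$, or on $\PP U$.

\subsection{Decomposition of the cohomology}
\begin{prop}\label{dec}
Put $L_0=\QQ$. Each $L_j$ is zero or absolutely irreducible, and the nonzero ones are pairwise non-isomorphic. The representation $H^*(Z_k(f))$ is the direct sum of $L_k$ and of copies of the $L_j$ with $j<k$. A nonzero $L_j$ occurs if and only if $\kappa_j\leq\delta$. It then occurs once in degree $\kappa_j$, and only in degrees $\kappa_j,\kappa_j+2,\ldots,2\delta-\kappa_j$.
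\end{prop}
\begin{proof}
The cohomology sheaves of $R\rho_*\QQ$ are constant on each $S_j$, and so are those of its direct summands. By the decomposition theorem \cite{BBD},
\begin{equation}\label{DT}
R\rho_*\QQ[km+e]\simeq\IC(\overline S_k)\oplus\bigoplus_{j<k}\IC(\overline S_j)\otimes M_j
\end{equation}
for some graded vector spaces $M_j$.

The annihilator of $E^*\subset G\times W^*$ is $I_k=\{(\Lambda,f):f|_\Lambda=0\}$. Let $\pi:I_k\to W$ be the projection. The Fourier transform of conic complexes, suitably shifted, is an equivalence that preserves perversity. It commutes with proper push-forward on the base, and it exchanges the constant perverse sheaves of a subbundle and of its annihilator (\cite{Br}, \cite[3.7, 10.3]{KS}). So it turns \eqref{DT} into
$$R\pi_*\QQ[\dim W+\delta]\simeq\mathcal P_k\oplus\bigoplus_{j<k}\mathcal P_j\otimes M_j,$$
where $\mathcal P_j$ is the transform of $\IC(\overline S_j)$. The $\mathcal P_j$ do not depend on $k$. They are absolutely simple and pairwise non-isomorphic, and $\mathcal P_0$ is constant. On $U$, each $\mathcal P_j$ is zero or a shifted absolutely irreducible local system, which then determines $\mathcal P_j$. By induction on $j$, this local system is $L_j$.

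It remains to find $M_j$. Let $\psi\in S_j$ and $\Phi=\rho^{-1}(\psi)$. Let $N$ be the normal bundle of $\rho^{-1}(S_j)$, restricted to $\Phi$. The graded dimension of $M_j$ is the graded rank of the intersection form of $\Phi$ in the preimage of a transversal slice to $S_j$ (\cite{dCM}, \cite[\S3]{JMW}). This form is $(a,b)\mapsto\int_\Phi a\,b\,c_{\rm top}(N)$, and $\dim\Phi-\operatorname{rank}N=\delta-\kappa_j$.

The fibre of $N$ at $\Lambda$ is $E^*_\Lambda/T_\psi(S_j\cap E^*_\Lambda)$. Choosing a complement of $\Lambda_\psi$ in $V$ identifies $N$ with a sum of positive symmetric powers of the tautological bundle $\Lambda/\Lambda_\psi$, among which are those of degrees $d_1,\ldots,d_s$. Thus $c_{\rm top}(N^*)$ is the class of the Fano scheme of a general complete intersection which is not a quadric. By \cite[Th\'eor\`eme 2.1]{DM}, it is nonzero exactly when the expected dimension $\delta-\kappa_j$ is nonnegative. The last two assertions follow.
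\end{proof}

The next argument is modelled on the use of the Steinberg variety in Springer theory.

\begin{lemm}\label{alg}
Every $\Gamma$-invariant class on $Z_k(f)$ is restricted from $G$. Every $\Gamma$-invariant class on $Z_k(f)\times Z_j(f)$ is algebraic.
\end{lemm}
\begin{proof}
The first assertion is the global invariant cycle theorem \cite[4.1.1]{D1}, applied to the projective bundle $\PP I_k$ over $G$.

For the second, let $\mathcal Z=I_k\times_WI_j$. The group $\GL(V)$ has finitely many orbits on $G(k,V)\times G(j,V)$, and each is a bundle of affine spaces over a flag variety. Over each orbit, $\mathcal Z$ is a vector bundle. Hence the Borel-Moore homology of $\mathcal Z$ is spanned by algebraic cycles. It surjects onto the lowest weight part of the Borel-Moore homology of the smooth open subset $\mathcal Z|_U$. By Poincar\'e duality and the same theorem, this part surjects onto the invariant classes of a fibre.
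\end{proof}

So the $L_j$ are subvariations of Hodge structure, and the decomposition in Proposition \ref{dec} is induced by algebraic correspondences.

We will work on the hypersurfaces $Y_f$ (the Cayley trick). The projection $P\setminus Y_f\to G\setminus Z_k(f)$ is a bundle of affine spaces. The two Gysin sequences therefore identify
$$\ker\big(H^{M-1}(Y_f)(-1)\to H^{M+1}(P)\big)\ \text{ with }\ \ker\big(H^\delta(Z_k(f))(-e)\to H^{M+1}(G)\big).$$
All these representations are semisimple \cite[4.2.6]{D1}. Hence $L_k(1-e)$ occurs once in $H^{M-1}(Y_f)$, and the other constituents are among the $L_j$ with $j<k$. We regard $L_k$ as a subspace of $H^{M-1}(Y_f)$. Note that $M-1\equiv\delta\pmod 2$.

\subsection{A numerical lemma}
From now until Section \ref{end}, we assume that $k\geq2$ and $(\ud,k)\neq((3),2)$. Put
$$\mu_j=\frac{e_j}{j},\qquad\sigma_j=\frac{\mu_k-\mu_j}{k-j},\qquad\eta=\lceil\mu_k\rceil-\mu_k .$$
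For $0<j<k$ we have
\begin{equation}\label{kappa}
\kappa_j=j\Big(\frac\delta k+(k-j)(\sigma_j-1)\Big),\qquad
\kappa_j-\delta=(k-j)\Big(j(\sigma_j-1)-\frac\delta k\Big).
\end{equation}

\begin{lemm}\label{num}
We have $\mu_j-\mu_{j-1}\geq1$ for all $j\geq2$. Moreover:
\begin{itemize}
\item[a)] $1<\sigma_1\leq\cdots\leq\sigma_{k-1}$;
\item[b)] if $\eta>0$, then $\sigma_{k-1}+\eta\geq2$;
\item[c)] $\sigma_1\geq1+\eta$, unless $(\ud,k)=((3),3)$.
\end{itemize}
\end{lemm}
\begin{proof}
The difference $\mu_j-\mu_{j-1}=\sum_i\frac1{d_i}\binom{d_i+j-2}{d_i-2}$ is nondecreasing in $j$, and equals $\frac12\sum(d_i-1)\geq1$ for $j=2$. So the $\sigma_j$ are nondecreasing, and everything is clear if $\sigma_1\geq2$. The cases with $\sigma_1<2$ are the following, and the assertions can be read off.
$$\begin{array}{c|c|c|c|c}
\ud&k&\sigma_1&\sigma_{k-1}&\eta\\\hline
(2,2,2)&\text{any}&3/2&3/2&0\text{ or }1/2\\
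(4)&2&3/2&3/2&1/2\\
(3,2)&2,3,4&(k+7)/6&(2k+5)/6&1/2,\ 2/3,\ 1/2\\
(3)&3,\ldots,7&(k+4)/6&(k+1)/3&2/3\text{ if }3\mid k,\text{ else }0
\end{array}$$
\end{proof}

In particular,
\begin{equation}\label{lower}
\delta_j/j\geq\delta_{r+1}/(r+1)+2\qquad\text{for }j\leq r .
\end{equation}

\section{Singularities and vanishing cycles}

\subsection{Construction of singularities}
In this subsection $m$ is allowed to vary. Let $m_0$ be its least value for which $\delta=km-e\geq-1$.

Fix $\Lambda\in G$, a complement $V'$, and coordinates $y_1,\ldots,y_m$ on $V'$. Put $A=\bigoplus_i\Sym^{d_i}\Lambda^*$. Define $A'$ and $A''$ in the same way, with all degrees lowered by $1$ and by $2$. An element of $W$ vanishing on $\Lambda$ has an expansion
$$f=\sum_ay_ag_a+\sum_{a\leq b}y_ay_bh_{ab}+\cdots,\qquad g_a\in A',\ h_{ab}\in A''.$$
The graphs $y=\ell$, for $\ell=(\ell_1,\ldots,\ell_m)\in(\Lambda^*)^m$, form a chart of $G$. The differential of the section $f$ at $\Lambda$ is
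$$\alpha_g:(\Lambda^*)^m\to A,\qquad\ell\mapsto\sum\ell_ag_a .$$

Let $\phi\in A^*$ have rank $k$, and put $p=(\Lambda,[\phi])\in P$. Then $f\in W_\phi$ if and only if $\phi\circ\alpha_g=0$. With $\theta$ ranging over a complement of $\CC\phi$ in $A^*$, a local equation of $Y_f$ at $p$ is then
$$w_f(\ell,\theta)=(\phi+\theta)(f|_{y=\ell})=\theta(\alpha_g\ell)+q(\ell)+\text{terms of order}\geq3,$$
where $q(\ell)=\sum\phi(\ell_a\ell_bh_{ab})$. Thus $p$ is a node if and only if $\im\alpha_g=\ker\phi$ and $q$ is nondegenerate on $\ker\alpha_g$.

Call a vector or a tuple of vectors in $\Lambda^*$ \emph{isotropic} if $\phi(uu'A'')=0$ for all $u,u'$ in its span. The isotropic $\ell$ form the base locus of the linear system of quadrics $q$. Bertini's theorem gives:
\begin{itemize}
\item[(B)] for a fixed subspace $K\subset(\Lambda^*)^m$ and general $h_{ab}$, every element of the radical of $q|_K$ is isotropic.
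\end{itemize}
If $d_1\geq3$ and $\phi$ is general, then $0$ is the only isotropic vector. Indeed, an isotropic vector is a singular point of the hypersurface defined by the first component of $\phi$.

Let $B=(A')^m$. Let $C_j\subset B\times\PP(A^*)$ be the set of pairs $(g,[\psi])$ such that $\psi$ has rank $j$ and $\psi\circ\alpha_g=0$. For fixed $\psi$, these are $mj$ independent linear conditions on $g$. The classes $[\psi]$ of rank $j$ depend on $j(k-j)+e_j-1$ parameters. So $C_j$ is smooth and irreducible, with
\begin{equation}\label{dimC}
\dim C_j=\dim B-\kappa_j-1 .
\end{equation}

\begin{lemm}\label{corank}
Let $m=m_0$ and let $(g,[\phi])\in C_k$ be general. Then $\im\alpha_g=\ker\phi$, and $\ker\alpha_g$ contains no nonzero isotropic element.
\end{lemm}
\begin{proof}
Let $B_1\subset B$ be the locus where $\alpha_g$ is not surjective. It is nonempty, and each of its components has codimension at most $\delta+1$. Let $B'\subset B_1$ be the image of $\bigcup_{j<k}C_j$, which is closed. We claim that $B'\neq B_1$.

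If $\delta=0$, then $\kappa_j>0$ for $0<j<k$ by \eqref{kappa}, so $B'$ has codimension at least $2$. If $\delta\neq0$, then $\eta>0$. Put $m'=\lceil\mu_k\rceil-1\leq m$. Lemma \ref{num} gives $m'\geq\mu_{k-1}+1\geq\mu_j+k-j$ for $0<j<k$. So the numbers $\kappa_j$, computed with $m'$ in place of $m$, are nonnegative. By \eqref{dimC}, no nonzero $\psi$ of rank less than $k$ kills $\im\alpha_{g'}$ for general $g'\in(A')^{m'}$. Since $km'<e$, completing $g'$ by zeros gives a point of $B_1\setminus B'$. This proves the claim.

Now $B_1\setminus B'$ has dimension at least $\dim C_k$ and lies in the image of $C_k$. So $C_k\to B$ is generically finite onto its image. Its fibres are open subsets of the projective spaces $\PP((\operatorname{coker}\alpha_g)^*)$, and the first assertion follows.

The second assertion is clear if $\delta=-1$ or $d_1\geq3$. So suppose that all $d_i=2$ and $\delta\geq0$. Then $s\geq3$, $\sigma_j=s/2$, and either $\delta=0$, or $s$ is odd and $\delta=k/2$. Suppose that $\ker\alpha_g$ contains an isotropic $\ell$ whose span has dimension $b>0$, and put $j=k-b$. The $s$ quadrics forming $\phi$ are general, so $bj\geq s\binom{b+1}2$, that is,
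$$j\geq s(b+1)/2 .$$
The classes $[\ell]$ with span of dimension $b$ depend on $b(m+j)-1$ parameters. Each imposes $e_k-e_j$ linear conditions on $g$. So $g$ lies in a subset of $B$ of codimension at least
$$e_k-e_j-b(m+j)+1=\kappa_j-\delta+1 .$$
The image of $C_k$ has codimension $\delta+1$, so we must have $\kappa_j\leq2\delta$. This is false if $\delta=0$. If $\delta=k/2$, then \eqref{kappa} gives
$$2(\kappa_j-2\delta)=j\big((s-2)b-1\big)-2b .$$
Unless $(s,b)=(3,1)$, we have $j\geq5$ and $(s-2)b-1\geq b/2$, so this number is positive.

If $(s,b)=(3,1)$, then $k\geq4$ and $m=3k/2+2\leq2k$. The $g_a$ are general elements of the space $\{g\in A':\phi(\Lambda^*g)=0\}$, which has dimension $2k$. So they are linearly independent. But $b=1$ gives a linear relation among them.
\end{proof}

For $h\in A''$, let $Q_h$ be the quadratic form $u\mapsto\phi(hu^2)$ on $\Lambda^*$. We call $h$ \emph{simple} if the radical of $Q_h$ is a line spanned by a non-isotropic vector.

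\begin{lemm}\label{pencil}
For general $\phi$, there is a two-dimensional subspace $\mathcal H\subset A''$ such that $\det Q_h$ has $k$ distinct zeros on $\PP\mathcal H$. These zeros are simple. If $d_1\geq3$, we may assume that the corresponding radical vectors $u$ satisfy $\phi(u^3h')\neq0$ for some $h'\in\Sym^{d_1-3}\Lambda^*$.
\end{lemm}
\begin{proof}
At a reduced zero of the determinant, $Q_h$ has corank one and the other members of the pencil do not vanish on its radical. So $h$ is simple. The conditions are open, and one example suffices. Let $v_a$ be a basis of $\Lambda$ with dual basis $x_a$, and let $c_a$ be distinct numbers. If $d_1\geq3$, let $\phi$ send $(f_1,\ldots,f_s)$ to $\sum f_1(v_a)$, and let $\mathcal H$ be spanned by $\sum x_a^{d_1-2}$ and $\sum c_ax_a^{d_1-2}$. If $d_1=2$, take $\phi=(\sum v_a^2,\sum c_av_a^2,0,\ldots,0)$.
\end{proof}

From now on $\phi$ is general. We write $W_\phi^{(m)}$ when we need to specify the number of variables $y_a$. Singularities are considered up to adding squares of new variables.

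\begin{prop}\label{sings}
\begin{itemize}
\item[1)] If $m\geq m_0$ and $f\in W_\phi$ is general, then $p$ is a node of $Y_f$.
\item[2)] Let $m>m_0$, let $h$ be simple, and let $f_0\in W_\phi^{(m-1)}$ be general. For $f=f_0+y_m^2h$, the point $p$ is a singularity of type $A_3$.
\item[3)] If $m\geq m_0+3$, there is $f\in W_\phi$ such that $p$ is an isolated singularity of $Y_f$ with the same vanishing cycles as $x^4+y^3+z^3$ or $x^4+y^4+z^4$.
\end{itemize}
\end{prop}
\begin{proof}
For $m=m_0$, assertion 1) follows from Lemma \ref{corank} and (B). Passing from $f_0$ to $f_0+y_m^2h$ adds $Q_h$ to the quadratic part of the local equation, as an orthogonal summand. Since $Q_h$ is nondegenerate for general $h$, we get 1) by induction.

Now let $h_1,\ldots,h_t$ be simple, with radical vectors $u_1,\ldots,u_t$. Assume either that $t=1$, or that $d_1=2$ and the $h_a$ are linearly independent. Let $f_0\in W_\phi^{(m-t)}$ be general, where $m-t\geq m_0$. Call the last $t$ variables $z_a$, and put $f=f_0+\sum z_a^2h_a$. Write the corresponding chart coordinates as $\lambda_a=\tau_au_a+\lambda_a'$, with $\lambda_a'$ in a complement of $\CC u_a$. Then
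$$w_f=w_{f_0}(\ell,\theta)+\sum_a\big(Q_{h_a}(\lambda_a')+\theta(h_a\lambda_a^2)\big).$$
Give weight $1$ to the $\tau_a$ and weight $2$ to the other coordinates. The part of lowest weight is
$$\bar w=\theta\Big(\alpha_g\ell+\sum_a\tau_a^2h_au_a^2\Big)+q(\ell)+\sum_aQ_{h_a}(\lambda_a'),$$
where $g$ and $q$ belong to $f_0$.

We claim that $0$ is the only critical point of $\bar w$. At a critical point, let $I=\{a:\tau_a\neq0\}$. If $I$ is empty, the point is $0$ by 1). Otherwise, using $h_au_a^2\in\ker\phi$, the critical equations give
$$\alpha_g\ell=-\sum_{a\in I}\tau_a^2h_au_a^2,\qquad\theta(h_au_a^2)=0\ \ (a\in I),\qquad\theta\circ\alpha_g+2q(\ell,\cdot)=0 .$$
So $\ell$ lies in the radical of $q$ on $\alpha_g^{-1}\langle h_au_a^2:a\in I\rangle$, and $\ell$ is isotropic by (B). If $d_1\geq3$, this forces $\ell=0$ and $h_1u_1^2=0$, which is absurd. If $d_1=2$, restrict the first equation to the common kernel of the entries of $\ell$. Since the $h_a$ are independent, each $u_a$ with $a\in I$ vanishes there. Hence $u_a$ lies in the span of $\ell$ and is isotropic. This contradiction proves the claim.

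Thus $w_f$ is semi-quasihomogeneous. Completing squares turns $\bar w$ into the sum of a nondegenerate quadratic form and a nonsingular quartic form in $\tau_1,\ldots,\tau_t$. For $t=1$, this is 2).

Suppose that $d_1=2$. The hypersurface $\det Q_h=0$ in $\PP A''=\PP^{s-1}$ is reduced of degree $k\geq2$, and its general points are simple. So it contains three independent simple points. Taking $t=3$ proves 3) in this case.

Suppose that $d_1\geq3$. Take $h,u,h'$ as in Lemma \ref{pencil}, and put
$$f=f_0+(z_1^2+z_2^2+z_3^2)h+(z_2^3+z_3^3)h'.$$
Give weights $3,4,4$ to $\tau_1,\tau_2,\tau_3$ and weight $6$ to the other coordinates. By the case $t=1$, the part of lowest weight of $w_f$ is $\tau_1^4+\tau_2^3+\tau_3^3$, up to scaling and adding squares. In both cases we have used the fact that vanishing cycles do not change in a semi-quasihomogeneous family \cite{AGV}.
\end{proof}

\subsection{The vanishing cycles}
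We return to the case $\delta>0$. The conormal variety of $\PP S_k$ has dimension $\dim\PP W-1$. By Proposition \ref{sings}, its projection to $\PP W$ is generically finite onto its image. So $D_k$ is a hypersurface. A general $f\in D_k$ lies on no other $D_j$, and by biduality it lies in $W_\phi$ for a unique $[\phi]\in\PP S_k$. By \eqref{sing}, $Y_f$ then has exactly one singular point, and this point is a node.

A meridian of $D_k$ therefore acts on $H^{M-1}(Y_f)$ by a Picard-Lefschetz transformation $s_\gamma(x)=x\pm\langle x,\gamma\rangle\gamma$. It acts trivially on $L_j$ for $j<k$, because the family $Z_j$ is smooth near a general point of $D_k$.

\begin{prop}\label{infinite}
The vanishing cycle $\gamma$ is a nonzero element of $L_k$, and $\Gamma$ acts on $L_k$ through an infinite group.
\end{prop}
\begin{proof}
Let $H$ be the Pl\"ucker line bundle and write $\det E=H^c$. Then $K_P=\mathcal O_P(-e)\otimes H^{c-n-1}$. If $\mu^{(i)}$ is the contribution of $d_i$ to $\mu_k$, then $c=\sum d_i\mu^{(i)}$. We have $\mu^{(i)}\geq(k+1)/2$, with strict inequality when $d_i\geq3$. Hence
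$$c-\mu_k=\sum(d_i-1)\mu^{(i)}>k+1 .$$
Let $\nu=\max\{0,\lceil(n+1-c)/2\rceil\}$. If $\nu>0$, then $2\nu\leq n+2-c<m-\mu_k=\delta/k$. So $2k\nu<\delta$ in all cases, and the integer $a=e+k\nu$ satisfies $2a\leq M$.

For general $h\in\bigoplus_i\Sym^{d_i-2}V^*$, the discriminant $\det Q_h$ is a nonzero section of $\mathcal O_P(k)\otimes H^{-2}$, by Lemma \ref{pencil}. Therefore
$$K_P(a)=(\mathcal O_P(k)\otimes H^{-2})^\nu\otimes H^{2\nu+c-n-1}$$
has a nonzero section $\omega$. For $f\in U$, the residue of $\omega/w_f^a$ lies in $F^{M-a}H^{M-1}(Y_f,\CC)$, by the comparison of the pole order and Hodge filtrations (\cite{G}, \cite[3.1.11]{D1}).

Take $f_0\in D_k$ general, so that $\omega$ does not vanish at the node of $Y_{f_0}$. Take a general $f_1\in W$ and put $f_t=f_0-tf_1$. In Morse coordinates at the node,
$$\frac{\omega}{w_{f_t}^a}=\frac{\beta(z)\,dz_1\wedge\cdots\wedge dz_M}{(\sum z_i^2-t)^a},\qquad\beta(0)\neq0 .$$
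Up to a nonzero constant, the integral of this form over the tube around the vanishing sphere $\gamma_t$ is
$$\frac{d^{a-1}}{dt^{a-1}}\int_{\gamma_t}\frac{\beta\,dz}{d(\sum z_i^2)}=\frac{d^{a-1}}{dt^{a-1}}\Big(t^{M/2-1}\big(c_0+c_1t+\cdots\big)\Big),\qquad c_0\neq0 .$$
It is nonzero for small $t$, since $a\leq M/2$. Thus $\gamma\neq0$, and $\gamma_t$ is not orthogonal to $F^{M-a}$, where $M-a>(M-1)/2$.

The image of $s_\gamma-1$ is $\QQ\gamma$, and $s_\gamma$ acts trivially on all constituents other than $L_k$. So $\gamma\in L_k$. Suppose that the monodromy of $L_k$ were finite. By the theorem of the fixed part, its Hodge decomposition would be flat \cite[4.1]{D1}. Being absolutely irreducible, $L_k$ would then have the single type $(\frac{M-1}2,\frac{M-1}2)$ and would be orthogonal to $F^{M-a}$, a contradiction.
\end{proof}

Let $\Delta=\pm\Gamma\gamma$. This set spans $L_k$. The other constituents are orthogonal to it, so the intersection form of $Y_f$ is nondegenerate on $L_k$. Since $L_k$ is self-dual and occurs only once, the form of $Z_k(f)$ is also nondegenerate on it. The two forms are proportional by Schur's lemma. We use the first one, with its sign chosen so that $\langle\gamma,\gamma\rangle=2$ when $\delta$ is even.

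Let $R$ be the normal subgroup of $\Gamma$ generated by the meridians of $D_k$. It acts on $L_k$ through the group generated by the $s_{\gamma'}$, for $\gamma'\in\Delta$. Let $\overline R$ be the Zariski closure of this group. We use the following result of Deligne \cite[4.4.2]{D3}.

\begin{theo}\label{Del}
Let $L$ be a complex vector space with a nondegenerate symmetric or alternating form. Let $\mathbf G\subset\Aut(L)$ be an algebraic subgroup, and let $O$ be an orbit of $\mathbf G$ that spans $L$. In the symmetric case, assume that the elements of $O$ have square $2$. If $\mathbf G$ is the smallest algebraic group containing the reflections (resp.\ transvections) in the elements of $O$, then $\mathbf G$ is finite or equal to $\Aut(L)$.
\end{theo}

Thus, to prove that $\overline R=\Aut(L_k)$, it suffices to show that
\begin{equation}\label{goal}
\Delta\subset\pm\overline R\gamma .
\end{equation}
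Indeed, Theorem \ref{Del} then applies. If $\overline R$ were finite, $\Delta$ would be finite, contrary to Proposition \ref{infinite}.

\section{Proof of the main theorem when $\delta_k\geq k-1$}

The assumption of this section means that $m>m_0$.

\begin{lemm}\label{line}
There is a line $\Pi\subset\PP W_\phi$ such that $p$ is an isolated singular point of $Y_f$ for every $f\in\Pi$.
\end{lemm}
\begin{proof}
The $f\in W_\phi$ for which $p$ is not an isolated singular point form a proper closed cone, stable under $\GL(V')$. We have to show that its codimension is at least $2$. Otherwise, let $\Theta$ be an equation of a component of codimension one. It is a semi-invariant of $\GL(V')$, with character a power of the determinant. This power is not zero, because the homotheties of $V'$ contract $W_\phi$ to the origin. By rescaling $y_m$ alone, we see that $\Theta$ vanishes on $W_\phi^{(m-1)}$.

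Take $f_0\in W_\phi^{(m-1)}$ general and $\mathcal H$ as in Lemma \ref{pencil}. On the plane $\{f_0+y_m^2h:h\in\mathcal H\}$, the polynomial $\Theta$ vanishes at $h=0$. Hence it also vanishes at some $h\neq0$. But for $h\neq0$, the singularity at $p$ is of type $A_1$ or $A_3$, by Proposition \ref{sings}. This is a contradiction.
\end{proof}

\begin{prop}\label{orbit}
We have $\Delta=\pm R\gamma$. In particular $\overline R=\Aut(L_k)$.
\end{prop}
\begin{proof}
Since $R$ is normal, $\mathcal B=\Delta/\pm R$ is a transitive $\Gamma$-set. It suffices to find a fixed point. We view $\mathcal B$ as a locally constant sheaf of sets on $\PP U$, and let $\iota:\PP U\to\PP W$ be the inclusion.

Let $f\in\Pi$. Choose a Milnor ball $O\subset\PP S_k$ around $p$ for $Y_f$, and a sufficiently small ball $N\subset\PP W$ around $f$. The pairs consisting of $f'\in N$ and a singular point of $Y_{f'}$ in $O$ form a neighbourhood of $(f,p)$ in the conormal variety of $\PP S_k$. This is a smooth germ, finite over $N$. Its image $D\subset N$ is therefore an irreducible branch of $\PP D_k$.

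Over $N\setminus D$, the Milnor fibres $Y_{f'}\cap O$ form a fibre bundle. As $D$ is irreducible, the vanishing cycles in a Milnor fibre form a single orbit under $\pi_1(N\setminus D)$, up to sign. This group is generated by meridians of $D$. They can be chosen in $N\cap\PP U$, where they are meridians of $D_k$ and act by elements of $R$. Hence, for $f'\in N\cap\PP U$, all these cycles define the same element of $\mathcal B_{f'}$. We obtain a section $b_f$ of $\iota_*\mathcal B$ over $N$.

If $f_1\in N\cap\Pi$, the vanishing cycles of the singularity $(Y_{f_1},p)$ are among those of $(Y_f,p)$. So $b_{f_1}$ and $b_f$ have the same germ at $f_1$. These germs therefore form a section of the restriction of $\iota_*\mathcal B$ to $\Pi$. Since $\Pi$ is compact, the section extends to an open neighbourhood of $\Pi$ in $\PP W$. This neighbourhood contains a general line $\Pi'$. By Zariski's theorem, $\pi_1(\Pi'\cap\PP U)\to\pi_1(\PP U)$ is surjective, so $\Gamma$ fixes a point of $\mathcal B$.
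\end{proof}

\begin{prop}\label{arith}
If $\delta$ is odd, or if $\delta\geq3k-1$, then $R$ acts on $L_k$ through an arithmetic subgroup of $\Aut(L_k)$.
\end{prop}
\begin{proof}
We recall the two criteria used in \cite{Be}. Let $\Delta$ be a generating set of a nondegenerate lattice. Assume that $\Delta$ is a single orbit under the group generated by its Picard-Lefschetz transformations, and that it contains two elements with product $1$. In the alternating case, this group has finite index in the automorphism group of the lattice \cite[Theorem 2.5]{Ja}. In the symmetric case, the same holds if $\Delta$ also contains the configuration of vanishing cycles of the singularity $U_{12}:x^4+y^3+z^3$ (\cite{E1}, see also \cite{Be}).

The linear system $W$ embeds $\PP S_k$, so it contains a morsification of each isolated singularity $(Y_f,p)$. Hence all vanishing cycles of such a singularity map into $\Delta$, with the same intersection numbers. The singularity $A_3$ of Proposition \ref{sings} provides two elements with product $1$. It follows that $-\gamma\in R\gamma$, so $\Delta$ is a single orbit by Proposition \ref{orbit}. If $\delta\geq3k-1$, then $m\geq m_0+3$. Proposition \ref{sings} then provides the vanishing cycles of $U_{12}$, since $x^4+y^4+z^4$ deforms to $U_{12}$.
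\end{proof}

\section{Proof of the remaining cases}

We now assume that $0<\delta<k-1$. Then $\delta/k=\eta$ and $(\ud,k)\neq((3),3)$. By \eqref{kappa} and Lemma \ref{num},
\begin{equation}\label{small}
\kappa_1\geq\delta,\qquad\kappa_j>\delta\quad\text{for }1<j<k .
\end{equation}
This allows us to describe the rest of the discriminant.

\begin{lemm}\label{other}
Let $D\neq D_k$ be an irreducible hypersurface in $W$ along which $Y_f$ is singular. For general $f\in D$, all singular points of $Y_f$ are nodes.
\end{lemm}
\begin{proof}
Let $\mathcal C\subset W\times P$ be the relative singular scheme of the family $Y_f$. Let $\mathcal C_j$ be the reduced subvariety where $\psi$ has rank $j$. By \eqref{dimC}, it is smooth of dimension $\dim W-1+\delta-\kappa_j$. The image of $\mathcal C_k$ lies in $D_k$. So \eqref{small} forces $\kappa_1=\delta$, and all points of $\mathcal C$ over a general $f\in D$ lie in $\mathcal C_1$. By generic smoothness, $\mathcal C_1\to W$ is an immersion at each such point $x=(f,\Lambda,[\psi])$.

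We claim that $\mathcal C$ is smooth of dimension $\dim W-1$ at $x$. It is a bundle over $G$. Its fibre is cut out, in the smooth variety of pairs $(f,[\psi])$ with $f|_\Lambda=0$, by the $km$ equations $\psi\circ\alpha_g=0$. A linear relation among their differentials is an element $\ell\in(\Lambda^*)^m$ such that $\alpha_g\ell=0$ and all $\ell_a$ vanish on $\Lambda_\psi$. Such an $\ell$ is a first-order deformation of $\Lambda$ in $Z_k(f)$ that still contains $\Lambda_\psi$.

On the other hand, $\mathcal C_1$ is a vector bundle over the variety of pairs $(\Lambda,[\psi])$ with $\psi\in S_1$ and $\Lambda_\psi\subset\Lambda$. It is defined by the linear conditions \eqref{sing}, which have constant rank. So $\ell$ gives a tangent vector to $\mathcal C_1$ at $x$ with zero image in $W$. Hence $\ell=0$, which proves the claim.

Thus $\mathcal C=\mathcal C_1$ near $x$, and the singular scheme of $Y_f$ is a reduced point there. This point is a node.
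\end{proof}

\begin{prop}\label{rest}
We have $\overline R=\Aut(L_k)$.
\end{prop}
\begin{proof}
Make $\Delta/\pm1$ into a graph by joining non-orthogonal cycles, and call its connected components \emph{blocks}. Their spans are mutually orthogonal and generate $L_k$, so $L_k$ is their direct sum. The group $\Gamma$ permutes the finitely many blocks transitively, and $R$ preserves each of them.

The action of $\Gamma$ on $L_k$ is generated by $R$ and by the meridians of hypersurfaces as in Lemma \ref{other}. Such a meridian $T$ acts on $H^{M-1}(Y_f)$ as a product of Picard-Lefschetz transformations in mutually orthogonal cycles $\beta_i$. Let $L'$ be the span of a block. We show that $TL'=L'$.

If $\delta$ is odd, $T$ is unipotent. Some positive power of $T$ preserves $L'$, and hence so does $T$.

If $\delta$ is even, the image of $T-1$ lies in the span of the $\beta_i$, which is positive definite. Suppose that $TL'\neq L'$. Then $TL'$ is orthogonal to $L'$, and for $0\neq x\in L'$ we have
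$$2\langle x,x\rangle=\langle x-Tx,x-Tx\rangle>0 .$$
So $L'$ is positive definite, and by transitivity so is $L_k$. As $\Gamma$ preserves a lattice, it acts through a finite group. This contradicts Proposition \ref{infinite}.

Hence there is only one block. To get \eqref{goal}, it remains to see that two cycles $\gamma,\gamma'\in\Delta$ with $a=\langle\gamma,\gamma'\rangle\neq0$ are conjugate under $\overline R$ up to sign. If $\delta$ is odd, $\overline R$ contains the group $\mathrm{SL}_2$ of the plane they span. If $\delta$ is even, we may assume that the integer $a$ is positive. For $a=1$, we have $s_\gamma s_{\gamma'}\gamma=-\gamma'$. For $a\geq3$, the group $\overline R$ contains the special orthogonal group of the plane they span. For $a=2$, the element $s_\gamma s_{\gamma'}$ is unipotent, and the one-parameter subgroup through it moves $\gamma$ along the whole line $\gamma+\CC(\gamma'-\gamma)$.
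\end{proof}

\section{End of the proof, and Hodge classes}\label{end}

\subsection{Proof of Theorem 3}
By \eqref{lower}, $\dim X\geq3$, so Theorem 1 applies to $L_1$.

Suppose first that $\ud=(3)$. Galkin and Shinder \cite[Theorem 5.1]{GS} proved the relation
$$[X^{[2]}]=[\PP^{n-1}][X]+[\mathbf A^2][F_1(X)]$$
in the Grothendieck ring of varieties over any field. Apply it to the generic cubic and pass to virtual representations of the monodromy group. Modulo multiples of $L_0$ and $L_1$, we get $[L_2]=[\Sym^2L_1]$ for $n$ odd, and $[L_2]=[\wedge^2L_1]$ for $n$ even. By Theorem 1, the traceless part is irreducible and different from $L_0$ and $L_1$. So it is isomorphic to $L_2$.

Together with Proposition \ref{dec}, Lemma \ref{alg} and Proposition \ref{infinite}, this proves 1). It also shows that $\Gamma$ acts faithfully on $\bigoplus_{k\in J}L_k$.

Let $\Gamma_k$ be the image of $\Gamma$ in $\prod_{j\in J,\,j\leq k}\Aut(L_j)$. For $k\in J$ with $k\geq2$, the map $\Gamma_k\to\Gamma_{k-1}$ is surjective. Its kernel contains the image of $R$, which is Zariski dense in $\Aut(L_k)$ by Propositions \ref{orbit} and \ref{rest}. Induction on $k$ proves 2).

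Under the assumptions of 3), Proposition \ref{arith} applies for $k=r+1$ if $r+1\in J$. It also applies for the smaller $k\geq2$ in $J$, since \eqref{lower} gives $\delta_k\geq3k-1$. The same induction proves 3).\qed

\subsection{Proof of Theorem 4}
By Lemma \ref{alg}, the cohomology of each $F_j(X)$ is a sum of Tate twists of the $L_k$, and the decomposition is induced by algebraic correspondences. When $\ud=(3)$, the motive of $F_1(X)$ is, up to twist, a direct summand of that of $X^{[2]}$ \cite{L}. So in all cases, $H^*(F)$ is a quotient, through algebraic correspondences, of a sum of Tate twists of tensor products of at most $2t$ spaces $L_k$ with $k\in J$.

In particular, the Hodge group embeds in $\prod_{k\in J}\Aut(L_k)^0$. For very general $X$, it contains the identity component of the Zariski closure of $\Gamma$ (\cite[7.5]{D2}, \cite{A}). So the two groups are equal, by Theorem 3. This component is semisimple \cite[4.2.9]{D1} and acts nontrivially on each $L_k$, so $\dim L_k\geq3$ in the orthogonal case. It therefore acts absolutely irreducibly and nontrivially on every $L_k$, including $L_2$ for cubics. Hence the Hodge classes on $F_r(X)$ are $\Gamma$-invariant, and Lemma \ref{alg} finishes the proof of 1).

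Polarizable Hodge structures are semisimple, so the Hodge classes on $F$ lift to invariants of the Hodge group in the tensor products above. By Weyl's first fundamental theorem, these invariants are spanned, up to permuting factors, by products of two kinds of tensors: the forms in $L_k\otimes L_k$, and the determinants of the orthogonal $L_k$. The forms are $\Gamma$-invariant, hence algebraic by Lemma \ref{alg}. A determinant of $L_k$ needs $\dim L_k$ factors, so it cannot occur if $2t<\dim L_k$. This proves 2).\qed

\begin{thebibliography}{CVX2}
\bibitem[A]{A} Y. Andr\'e, Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992), 1--24.
\bibitem[AGV]{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko, Singularities of differentiable maps I, II, Birkh\"auser, 1985, 1988.
\bibitem[Be]{Be} A. Beauville, Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes, Lecture Notes in Math. 1194 (1986), 8--18.
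\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).
\bibitem[BV]{BV} L. Bonavero, C. Voisin, Sch\'emas de Fano et vari\'et\'es de Moishezon, C. R. Acad. Sci. Paris 323 (1996), 1019--1024.
\bibitem[Br]{Br} J.-L. Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, Ast\'erisque 140--141 (1986), 3--134.
\bibitem[CVX1]{CVX1} T.-H. Chen, K. Vilonen, T. Xue, Springer correspondence, hyperelliptic curves, and cohomology of Fano varieties, arXiv:1510.05986.
\bibitem[CVX2]{CVX2} T.-H. Chen, K. Vilonen, T. Xue, On the cohomology of Fano varieties and the Springer correspondence, arXiv:1602.03052.
\bibitem[dCM]{dCM} M. de Cataldo, L. Migliorini, The Hodge theory of algebraic maps, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.
\bibitem[DM]{DM} O. Debarre, L. Manivel, Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete, Math. Ann. 312 (1998), 549--574.
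\bibitem[D1]{D1} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem[D2]{D2} P. Deligne, La conjecture de Weil pour les surfaces K3, Invent. Math. 15 (1972), 206--226.
\bibitem[D3]{D3} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem[E1]{E1} W. Ebeling, An arithmetic characterisation of the symmetric monodromy groups of singularities, Invent. Math. 77 (1984), 85--99.
\bibitem[E2]{E2} W. Ebeling, The monodromy groups of isolated singularities of complete intersections, Lecture Notes in Math. 1293 (1987).
\bibitem[GS]{GS} S. Galkin, E. Shinder, The Fano variety of lines and rationality problem for a cubic hypersurface, arXiv:1405.5154.
\bibitem[G]{G} P. Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969), 460--541.
\bibitem[H]{H} J. Harris, Galois groups of enumerative problems, Duke Math. J. 46 (1979), 685--724.
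\bibitem[HK]{HK} S. Hashimoto, B. Kadets, 38406501359372282063949 \& all that: monodromy of Fano problems, arXiv:2002.04580.
\bibitem[Ja]{Ja} W. Janssen, Skew-symmetric vanishing lattices and their monodromy groups, Math. Ann. 266 (1983), 115--133.
\bibitem[J]{J} Z. Jiang, A Noether-Lefschetz theorem for varieties of $r$-planes in complete intersections, Nagoya Math. J. 206 (2012), 39--66.
\bibitem[JMW]{JMW} D. Juteau, C. Mautner, G. Williamson, Parity sheaves, J. Amer. Math. Soc. 27 (2014), 1169--1212.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, Sheaves on manifolds, Springer, 1990.
\bibitem[L]{L} R. Laterveer, A remark on the motive of the Fano variety of lines of a cubic, arXiv:1611.08818.
\bibitem[Y]{Y} T. Yahl, Computing Galois groups of Fano problems, arXiv:2209.07010.
\end{thebibliography}

\end{document}
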